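\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem1}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{situation}[theorem]{}
\newtheorem{method}[theorem]{Method}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}\newcommand{\Af}{\mathbf A}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
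\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\pH}{{}^{\mathrm p}\mathcal H}
\newcommand{\pD}{{}^{\mathrm p}D}
\newcommand{\gen}{\mathrm{gen}}\newcommand{\cc}{\mathrm{cc}}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Sw}{Sw}

\title{Exact Betti bounds for hypersurfaces in a singular variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For all large $d$, we determine the largest total Betti number of a degree $d$
hypersurface section of an $n$-dimensional projective variety $X$, with
arbitrary singularities and in any characteristic. It is an explicit polynomial
with leading term $\deg(X)d^n$, plus a constant that depends only on whether $d$
vanishes in the coefficient field. It is attained by a general hypersurface
through finitely many special points. On an irreducible local complete
intersection the general hypersurface is extremal for every $d\ge4$, and this
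range is optimal. We prove corresponding results for constructible complexes.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{situation}
Fix an algebraically closed field $k$, a prime $\ell$ invertible in $k$, and a
finite extension $\Lambda$ of $\mathbf F_\ell$ or $\mathbf Q_\ell$. Write
$B(Y,\cF)=\sum_i\dim H^i(Y;\cF)$. For a projective variety $X\subset\PP^N$ of
dimension $n\ge1$, possibly reducible, we study
\[
B_X(d)=\max\{B(X\cap Y,\Lambda): Y\subset\PP^N
\text{ a hypersurface of degree }d\}.
\]
By $\deg(X)$ we mean the degree of the reduced $n$-dimensional part of $X$.
\end{situation}

\begin{situation}
Bounds of this kind go back to Milnor \cite{Mil} and Thom \cite{Tho}, and to
Katz \cite{Ka01} in positive characteristic. Hu and Teyssier \cite{HT} give
bounds in terms of ramification. For $X=\PP^n$, the work of Maxim,
P\u aunescu and Tib\u ar \cite{MPT} and of Wan and Zhang \cite{WZ} gives
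$B_X(d)=d^n+O(d^{n-1})$. The closest earlier work is that of Pan, Zhang and Zhang
\cite[Theorems~1--3]{PZZ}, who prove
\[
B_X(d)\le3\deg(X)\,d^n+O(d^{n-1})
\]
for every $X$. They remove the factor $3$ for local complete intersections, and
they prove analogous bounds for perverse sheaves.
\end{situation}

\begin{situation}[Exact bounds]
We remove both the factor $3$ and the error term. Below, $\cc_i$ is the
$i$-dimensional part of Saito's characteristic class on $\PP^N$.
\end{situation}

\begin{theorem1}[$\Leftarrow$ Theorem~\ref{thm:max}]\label{A}
For every projective variety $X\subset\PP^N$ of dimension $n\ge1$ there are a
finite set $S\subset X$ and an integer $d_0$ with the following property. For
$d\ge d_0$, the maximum $B_X(d)$ is attained by a general hypersurface through
some subset of $S$, and
\[
B_X(d)=\deg(X)\,d^n+a_{n-1}d^{n-1}+\dots+a_1d+\kappa,\qquad
a_i=\sum_j\deg\cc_i(\pH^j\Lambda_X).
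\]
The integer $\kappa$ depends on $d$ only through whether $d=0$ in $\Lambda$.
\end{theorem1}

In particular, $B_X(d)$ is eventually a polynomial when
$\Lambda=\mathbf Q_\ell$. For local complete intersections no special points are
needed, and the threshold does not depend on $X$.

\begin{theorem1}[$\Leftarrow$ Corollary~\ref{cor:lci}]\label{B}
Let $X\subset\PP^N$ be a local complete intersection of pure dimension. Let $Y$
be a hypersurface of degree $d\ge4$ containing no component of $X$, and let
$Y_\gen$ be a general hypersurface of degree $d$. Then
\[
B(X\cap Y,\Lambda)\le B(X\cap Y_\gen,\Lambda).
\]
\end{theorem1}

Both theorems come from a statement about sheaves.

\begin{theorem1}[$\Leftarrow$ Theorems~\ref{thm:perv} and~\ref{thm:max}]\label{C}
Let $\cP$ be a perverse sheaf on $\PP^N$, and let $Y$ be a hypersurface of degree
$d\ge4$ such that $\cP|_Y[-1]$ is perverse. Then $B(Y,\cP)\le B(Y_\gen,\cP)$.
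Moreover, the analogue of Theorem~\ref{A} holds for every constructible complex
on $\PP^N$.
\end{theorem1}

\begin{remark}
The qualifications in these statements are necessary.
\begin{enumerate}
\item A triangle in $\PP^2$ has total Betti number $5$, and a smooth cubic has
$4$. So Theorem~\ref{B} fails for $d=3$.
\item Let $X$ be a plane with two points identified. For large $d$, a general
section through the singular point is a smooth curve with two points identified.
Its total Betti number exceeds the general value by one.
\item Let $\cF$ be the cone of $c_1(\mathcal O(1))\colon\Lambda[-2]\to\Lambda$ on
$\PP^2$. For large $d$ the maximum of $B(Y,\cF)$ is $2(d-1)(d-2)+\kappa$, with
$\kappa=4$ if $d=0$ in $\Lambda$ and $\kappa=2$ otherwise.
\end{enumerate}
\end{remark}

\begin{situation}[Dependence on $\ell$]
We do not prove that $d_0$ or the lower coefficients in Theorem~\ref{A} are
independent of $\ell$. The factor $3$, however, can be removed uniformly.
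\end{situation}

\begin{theorem1}[$\Leftarrow$ \S\ref{sec:ell}]\label{D}
There is a constant $C$, depending only on $X\subset\PP^N$, such that
$B_X(d)\le\deg(X)d^n+Cd^{n-1}$ for all $d\ge1$, all $\ell$ and all $\Lambda$.
\end{theorem1}

\begin{situation}[Organization]
Section~\ref{sec:how} describes the method, and Section~\ref{sec:pre} collects
background. Sections~\ref{sec:product} and~\ref{sec:twist} lead to the key
result, the Twisting Lemma~\ref{lem:twist}. We apply it to perverse sheaves in
Section~\ref{sec:perv} and to arbitrary complexes in Section~\ref{sec:max}.
Section~\ref{sec:ell} proves Theorem~\ref{D}.
\end{situation}

\section{How to remove the error term?}\label{sec:how}

\begin{method}[Degeneration and weak Lefschetz \cite{WZ,PZZ}]
When a hypersurface degenerates, its middle cohomology can only shrink. The
higher groups can grow, and one bounds them through linear sections. The two
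estimates are made separately, so they cannot show that the growth is paid for by
the shrinking.

Plane curves suggest the exchange rate. When a smooth curve degenerates to $d$
general lines, $b_2$ rises by $d-1$ while $b_1$ falls by $\frac{d-2}{2}(d-1)$.
Theorem~\ref{thm:perv} shows that the ratio $\frac{d-2}2$ is the worst possible,
in every dimension and for perverse coefficients.
\end{method}

\begin{situation}[The method of this paper]
We deform the equation by adding general forms in two variables, one at a time.
Each step is a problem about a perverse sheaf on a surface. A Fourier transform
turns it into a problem about a perverse sheaf on $\Gm$ over a function field. At
every place, the cohomology of this sheaf is filtered by the radii of discs. The
excess cohomology gives a Galois subrepresentation, and we bound the product of
its radii from both sides. The lower bound comes from Artin vanishing on a cone.
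The upper bound comes from Euler characteristics along highly inseparable test
curves.

Several ingredients are borrowed. The functor $\omega$ of \ref{sit:discs} is
Deligne's fibre functor \cite[Appendix]{Ka12} on the convolution category of
Gabber and Loeser \cite{GL}, and Lemma~\ref{lem:conv} is a form of its
multiplicativity. Lemma~\ref{lem:discs} is close to results of Huber \cite{Hub}
and Ramero \cite{Ram}. In rank one, Proposition~\ref{prop:product} is an analogue
of the Borel--Dwork criterion \cite{Dwo}; the passage to determinants is standard
for slope filtrations \cite{And}. The use of the Radon transform modulo constant
sheaves follows Brylinski \cite{Bry}.
\end{situation}

\section{Preliminaries}\label{sec:pre}

\subsection*{Notation and conventions}

\begin{situation}\label{sit:facts}
Functors are derived and Tate twists are dropped. We write $h^i=\dim H^i$, and
$\chi$ for the Euler characteristic, which is the same with or without supports
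\cite{La81b}. We enlarge $k$ and $\Lambda$ freely. \emph{Artin's theorem} says
that for affine $f$, the functor $f_*$ is right t-exact and $f_!$ is left t-exact
\cite[4.1]{BBD}. We also use the following facts.
\begin{enumerate}
\item \emph{Semicontinuity.} Let $\cA\in\pD^{\ge0}$ on a smooth irreducible
variety of dimension $s$. The stalks of $\cH^{-s}\cA$ inject into its generic
stalk, so they can only shrink under specialization \cite{Ka03}.
\item \emph{Reduction.} An $\ell$-adic perverse sheaf has a lattice without
perverse torsion. Its reduction is a perverse sheaf with finite coefficients.
Reduction commutes with our functors and preserves Euler characteristics. By
Nakayama's lemma, vanishing of cohomology and surjectivity in top degree can be
checked after reduction.
\item \emph{Local acyclicity.} Every family is universally locally acyclic (ULA)
over a dense open subset of its base, and constant families are ULA. If
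$f\colon Z\to Z'$ is ULA for $\cA$ and $Z'\to Z''$ is ULA for $\cB$, then the
composite is ULA for $\cA\otimes f^*\cB$ \cite[2.13, 2.16 and Appendix]{Del}.
\item \emph{Fourier transform.} In characteristic $p$, let $\cL(f)$ be the
Artin--Schreier sheaf of a function $f$. The Fourier transform is a t-exact
equivalence, and it can be defined with either direct image \cite[\S1]{La87}.
Hence, if $Z\to\Af^m$ is affine and quasi-finite, $\cA$ is perverse on $Z$, and
$f$ is a generic linear form, then $R\Gamma_c(Z,\cA\otimes\cL(f))$ lies in
degree $0$.
\end{enumerate}
\end{situation}

\begin{situation}[Curves]
For a perverse sheaf $\cA$ on a smooth curve $U$, let $\rk\cA$ be the generic
rank. The vanishing cycles at $x$ have dimension $\rk\cA+\chi(\cA_x)$ and total
dimension $a_x(\cA)=\rk\cA+\chi(\cA_x)+\Sw_x\cA$. Both numbers are additive and
nonnegative. The Grothendieck--Ogg--Shafarevich formula reads
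\begin{equation}\label{eq:gos}
\chi(U,\cA)=-\chi(U)\rk\cA+\sum_{x\in U}a_x(\cA)+\sum_{x\notin U}\Sw_x\cA .
\end{equation}
In particular $\chi(\Gm,\cA)\ge0$.
\end{situation}

\subsection*{Nearby cycles}

Let $C$ be a smooth curve with generic point $\eta$, let $v\in C$ have inertia
group $I$, and let $\pi\colon Z\to C$ be of finite type. Sheaves on $Z_\eta$ are
assumed to spread out over a dense open subset of $C$. Nearby cycles $\Psi$ and
vanishing cycles are t-exact, and $\Psi$ commutes with duality and external
products \cite[\S4]{Ill}. If $\cN$ is perverse on $Z_\eta$, and $i,j$ are the
inclusions of $Z_v$ and $Z_\eta$, then
\begin{equation}\label{eq:inv}
(\Psi\cN)^I=\pH^0(i^*j_*\cN),\qquad(\Psi\cN)_I=\pH^1(i^*j_*\cN).
\end{equation}

\begin{lemma}\label{lem:affine}
If $\pi$ is affine, then $H^0(Z_{\bar\eta},\cN)\to H^0(Z_v,\Psi\cN)$ is
surjective. Dually, $h^0_c(Z_v,\Psi\cN)\le h^0_c(Z_{\bar\eta},\cN)$.
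\end{lemma}

\begin{proof}
Spread $\cN[1]$ out to a perverse sheaf over an open subset of
$C\setminus\{v\}$, and let $\cK$ be its extension by zero. By Artin's theorem,
$\pi_*\cK\in\pD^{\le0}$, and both $R\Gamma(Z_{\bar\eta},\cN)$ and
$R\Gamma(Z_v,\Psi\cN)$ lie in degrees $\le0$. The triangle
$j_!\to j_*\to i_*i^*j_*$ therefore gives an exact sequence
\begin{equation}\label{eq:affine}
\cH^0(\pi_*\cK)_v\to H^0(Z_{\bar\eta},\cN)_I\to H^0(Z_v,\Psi\cN)_I
\to\cH^1(\pi_*\cK)_v=0 .
\end{equation}
By reduction we may take $\Lambda$ finite. After a finite base change, $I$ then
acts trivially on both groups.
\end{proof}

We need the following special case of a theorem of H.~Kato. It passes from lisse
sheaves to complexes by stratifying.

\begin{theorem}[{\cite[Theorem~1.3]{Kato}}]\label{thm:kato}
Let $k$ have characteristic $p$ and let $\Lambda$ be finite. Let $\mathcal E$ be
a lisse sheaf of rank $m$ on an open subset of $Z_\eta$, with monodromy group of
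order prime to $p$. If a complex $\cF$ vanishes off this open subset, then
$\chi(\Psi(\cF\otimes\mathcal E)_z)=m\,\chi((\Psi\cF)_z)$ for all $z\in Z_v$.
\end{theorem}

\subsection*{Cohomology of discs}

\begin{situation}\label{sit:discs}
Let $\cN$ be a perverse sheaf on $\Gm$ over $\eta$, with coordinate $z$. We always
extend it by zero to $\Af^1$. Let $\varpi$ be a uniformizer at $v$. For
$a\in\mathbf Q$, let $\Psi_{v,a}\cN$ be the nearby cycles on the affine line with
coordinate $\varpi^az$, which exists after a ramified base change. Put
\[
\omega=\omega(\cN)=H^0(\Af^1_{\bar\eta},\cN),\qquad
\omega_{v,a}=H^0(\Af^1,\Psi_{v,a}\cN),\qquad
m_{v,a}=\chi(\Gm,\Psi_{v,a}\cN)\ge0 .
\]
By Lemma~\ref{lem:affine}, the restrictions
$\omega\to\omega_{v,a}\to\omega_{v,b}$ are surjective for $b\le a$. We call $a$ an
\emph{exponent} of $\cN$ at $v$, of multiplicity $m_{v,a}$.
\end{situation}

\begin{lemma}\label{lem:discs}
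The complexes $R\Gamma(\Af^1_{\bar\eta},\cN)$, $R\Gamma(\Af^1,\Psi_{v,a}\cN)$ and
$(\Psi_{v,a}\cN)_0$ lie in degree $0$. Their dimensions are, respectively,
\[
\sum_bm_{v,b},\qquad\sum_{b\le a}m_{v,b},\qquad\sum_{b<a}m_{v,b}.
\]
For almost all $v$, and for all $v$ if $\cN$ is a constant family, every exponent
is $0$.
\end{lemma}

\begin{proof}
We may take $\Lambda$ finite. The cohomology of nearby cycles on a subvariety of
the special fibre is the cohomology of its analytic tube \cite[\S3]{Ber}. So we
are computing the cohomology of a line, a closed disc and an open disc. It
vanishes in positive degrees by perversity and Artin's theorem. A section of
$\cH^{-1}\cN$ vanishes near $0$, hence on the connected locus where $\cN$ is
lisse, hence everywhere. It remains to compute Euler characteristics.

Trivialize $\cN$ generically by a Galois cover of $\PP^1$. By simultaneous
semistable reduction \cite[Theorem~A]{ABBR}, finitely many circles
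$|\varpi^bz|=1$ cut $\PP^1$ into open annuli and two open discs, with the following
properties. The sheaf is lisse on these pieces away from $0$ and $\infty$. The
preimage of each annulus is a disjoint union of annuli, and the preimage of each
punctured disc is a disjoint union of punctured discs. We may add further circles.

On a disc, the constant sheaf extended by zero across one point has no cohomology.
By descent the two discs, with $\cN$ extended by zero, contribute nothing. Let
$A'\to A$ be a Galois cover of annuli, with group $\mathfrak G$. The group fixes
both ends of $A'$, so it acts trivially on $H^0(A',\Lambda)$ and
$H^1(A',\Lambda)$. The Cartan homomorphism is injective \cite[\S16.1]{Ser}, so the
perfect complex $R\Gamma(A',\Lambda)$ has class zero in the Grothendieck group of
projective $\Lambda[\mathfrak G]$-modules. Hence $\chi(A,\cN)=0$.

Now take the model of $\PP^1$ whose special fibre is the chain of lines given by
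our circles. The nodes and the two ends contribute zero, and the remaining copies
of $\Gm$ contribute the $m_{v,b}$. Additivity gives the three formulas. The last
assertion follows from local acyclicity.
\end{proof}

\subsection*{Characteristic classes}

\begin{situation}\label{sit:cc}
Let $Y$ be a general member of a very ample system $|D|$ on a smooth projective
variety. Saito's index formula \cite{Sai} gives
\begin{equation}\label{eq:index}
\chi(Y,\cF[-1])=\sum_{i\ge1}D^i\cdot\cc_i(\cF);
\end{equation}
see \cite[Lemma~3.3.6]{PZZ}. For $\cP$ perverse on $\PP^N$, put
\[
\Pi_\cP(d)=\chi(Y_\gen,\cP[-1])=\sum_{i\ge1}\deg\cc_i(\cP)\,d^i .
\]
If the support of $\cP$ has dimension $s\ge1$, this polynomial has degree $s$. Its
leading coefficient is the sum, over the $s$-dimensional components of the
support, of degree times generic rank \cite[Lemma~3.3.9]{PZZ}.
\end{situation}

\section{The product inequality}\label{sec:product}

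Let $C$ be a smooth connected projective curve, and let $\cN$ be as in
\ref{sit:discs}. Let $W\subset\omega^\vee$ be a subspace stable under the Galois
group of $\eta$. The \emph{exponents of $W$} at $v$ are the jumps, with
multiplicity, of the increasing filtration $W\cap\omega_{v,a}^\vee$. They form a
sub-multiset of the exponents of $\cN$ at $v$. Let $\deg_vW$ be their sum.

\begin{proposition}[Product inequality]\label{prop:product}
We have $\sum_{v\in C}\deg_vW\ge0$.
\end{proposition}

The reduction to rank one uses convolution.

\begin{lemma}\label{lem:conv}
Let $\cN_1,\dots,\cN_r$ be complexes on $\Af^1$, over an algebraically closed
field, with zero stalk at $0$. Let $\mu\colon\Af^r\to\Af^1$ be the product map.
Then $\mu_*(\cN_1\boxtimes\dots\boxtimes\cN_r)$ has zero stalk at $0$.
\end{lemma}

\begin{proof}
We may assume that $r=2$ and that $\cN_1$ is perverse. Compactify $\mu$ by adding
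the sections $(0,\infty)$ and $(\infty,0)$. The external product vanishes on
$\mu^{-1}(0)$, so only the two added points over $0$ can contribute. Near the
first, use the coordinates $s=1/z_2$ and $\mu=z_1/s$. The stalk of the direct image
there is $R\Gamma(I,(\Psi_{0,-1}\cN_1)_0\otimes(\cN_2)_{\bar\eta})$, where $\cN_1$
is viewed as a constant family over the $s$-line. This vanishes by
Lemma~\ref{lem:discs}. The second point is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Passing to a finite cover of $C$ multiplies the sum by the degree of the cover. So
we may assume that all exponents are integers. Put $r=\dim W\ge1$,
$b_v=\deg_vW$, and $\cN'=\pH^0\mu_*(\cN^{\boxtimes r})$. By Lemma~\ref{lem:conv},
$\cN'$ is an extension by zero from $\Gm$. By Artin's theorem and the K\"unneth
formula, $\omega(\cN')=\omega^{\otimes r}$. Let $\alpha$ be a functional on this
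space that spans the Galois-stable line $\bigwedge^rW$.

At $v$, choose a basis $\alpha_i\in\omega^\vee_{v,a_i}$ of $W$ with
$\sum a_i=b_v$. Up to a scalar,
$\alpha=\sum_\sigma\pm\alpha_{\sigma(1)}\otimes\dots\otimes\alpha_{\sigma(r)}$. The
term indexed by $\sigma$ factors through the cohomology of nearby cycles on the
model of $\Af^r$ with coordinates $\varpi^{a_{\sigma(i)}}z_i$. For every $\sigma$,
the map $\mu$ sends this model to the model of $\Af^1$ with coordinate
$\varpi^{b_v}z$. Hence $\alpha$ factors through $\omega_{v,b_v}(\cN')$. After
twisting $\cN'$ by a character of the Galois group, $\alpha$ is invariant.

Suppose that $\sum b_v<0$. The models with coordinates $\varpi^{b_v}z$ glue to the
total space $\pi\colon Z\to C$ of a line bundle of negative degree. Spread
$\cN'[1]$ out over a small open set $j\colon U\to C$, and let $\cK$ be its
extension by zero to $Z$. It lies in $\pD^{\le0}$ and vanishes on the zero section.
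Contracting the zero section gives an affine cone, so $H^1(Z,\cK)=0$ by Artin's
theorem.

On the other hand, $\alpha$ defines a map $\pi_*\cK\to j_*\Lambda[1]$. For
$v\notin U$, its composite with $j_*\Lambda[1]\to\Lambda_v$ vanishes by
\eqref{eq:affine}. So it lifts to a nonzero map $\pi_*\cK\to\Lambda_C[1]$. The
source lies in $\pD^{\le0}$ and the target is a simple perverse sheaf, so the fibre
of this map lies in $\pD^{\le0}$. Therefore $H^1(Z,\cK)$ surjects onto
$H^2(C,\Lambda)\ne0$, a contradiction.
\end{proof}

\section{The twisting lemma}\label{sec:twist}

\begin{situation}[Setup]\label{sit:W}
In this section $k$ has characteristic $p>0$, $d\ge4$, and $w=(d-2)/2$. Let $L$ be
the total space of $\mathcal O_{\PP^1}(-d)$, let $E\subset L$ be the complement of
the zero section, and let $\rho$ denote either projection to $\PP^1$. Let $V'$ be
the space of binary forms of degree $d$. These are functions on $L$, and they embed
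$E$ as a closed subvariety of $V'^\vee\setminus\{0\}$.

For a complex $G$ on $E$, let $\cW(G)$ be the complex on $V'$ with stalks
$R\Gamma_c(E,G\otimes\cL(g))$, and let $h^i(g)$ be their Betti numbers. Up to
shift, $\cW(G)$ is the Fourier transform of the extension of $G$ by zero to
$V'^\vee$. Let $G$ be perverse. That extension then lies in $\pD^{\le0}$, is
perverse away from the origin, and has no nonzero map to the skyscraper at the
origin. Consequently $h^i(g)$ is independent of $g$ for $i<0$, and it vanishes for
$i>0$ and general $g$. It always vanishes for $i>2$.
\end{situation}

\begin{lemma}[Twisting Lemma]\label{lem:twist}
Let $G$ be a perverse sheaf on $E$ such that $\pH^1\rho_!G$ is constant. Then for
general $g\in V'$,
\[
h^0(0)+w\bigl(h^1(0)+h^2(0)\bigr)\le h^0(g).
\]
\end{lemma}

We first introduce some notation and prove three lemmas.

\begin{situation}[Notation]\label{sit:not}
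Choose a coordinate $x$ on $\PP^1$ such that $0$ and $\infty$ are general points
with respect to $G$ and to a reduction of $G$. Then $L$ has charts $(x,t)$ and
$(s,\tau)=(1/x,tx^d)$, and a form $g$ is the function $tg(x)$. For general $g$, put
\begin{align*}
\chi_0&=\chi(E,G),&\chi_1&=\chi(E,G\otimes\cL(g)),\\
e_0&=-\chi(E_\infty,G),&e_1&=-\chi(E_\infty,G\otimes\cL(g)).
\end{align*}
Let $G_!$ be the extension of $G$ by zero to $L$; it is perverse. Let $\cK$ be its
fibrewise Fourier transform, on the dual bundle $T$ with chart $(x,y)$. The
restriction of $\cK[-1]$ to the graph of $g$ is $\rho_!(G\otimes\cL(g))$. With $i$
the zero section of $T$, put
\[
\cM=\rho_!G=i^*\cK[-1],\qquad\Omega=\rho_*G_!=i^!\cK[1].
\]

The complex $\Omega$ is perverse. Otherwise $G_!$ would have a subobject
$\rho^*\cA[1]\ne0$. The extension by zero of $\rho^*\cA[1]|_E$ would inject into
$G_!$, although its map to $\rho^*\cA[1]$ has kernel $\cA$. Moreover $\Omega$ is
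lisse at $\infty$, with rank $e_0$ and Euler characteristic $\chi_0$.

Let $\cA$ be perverse on $\PP^1$ and lisse at $\infty$, and let $\widehat\cA$ be
the Fourier transform of $\cA|_{\Af^1}$, with variable $\xi$. Write
$\phi(\widehat\cA)$ for its vanishing cycles at $\xi=0$. By \eqref{eq:gos},
\begin{equation}\label{eq:ft}
\rk\widehat\cA=\sum_xa_x(\cA)=\chi(\PP^1,\cA)+2\rk\cA,\qquad
\dim\phi(\widehat\cA)=\rk\cA .
\end{equation}

Finally, let $\widehat G$ be the complex on the $(\xi,t)$-plane with stalks
$R\Gamma_c(\Af^1_x,G_!\otimes\cL(\xi x))$. Its restriction $\cN$ to the generic
value of $\xi$ is a perverse sheaf on $\Gm$ over $k(\xi)$. We measure the exponents
of $\cN$ in the coordinate
\[
z=t/\xi .
\]
Since the Fourier transform can be defined with $*$, the direct image of
$\widehat G[1]$ on the $\xi$-line is $\widehat\Omega$. So $\omega(\cN)$ is the
generic stalk of $\cH^{-1}\widehat\Omega$, and it has dimension $\chi_0+2e_0$.
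\end{situation}

\begin{lemma}\label{lem:quot}
If $\cM$ is perverse, then $\Omega$ has a quotient $\cQ$ with
\[
\rk\cQ\ge h^1(0),\qquad\sum_xa_x(\cQ)\le\chi_1-\chi_0 .
\]
\end{lemma}

\begin{proof}
Put $\delta=h^1(0)=h^1(\PP^1,\cM)$. By duality there is a surjection
$\cM\to\Lambda^\delta[1]$; let $\cM'$ be its kernel. Take $g$ general, so that its
$d$ zeros are distinct and $\cM$ and $\Omega$ are lisse at them. Over
$U=\{g\ne0\}$, let $\Psi$ and $\Phi$ be the nearby and vanishing cycles of
$\cK[-1]$ for the function $y/g$. We have an exact sequence
$0\to\cM\to\Psi\to\Phi\to0$. By \eqref{eq:inv} and the triangle
$i^*\cK\to i^*j_*j^*\cK\to i^!\cK[1]$, we also have a surjection $\Psi\to\Omega$.

Let $\cQ$ be the cokernel of $\cM'\to\Omega$. It extends to a quotient of $\Omega$
on $\PP^1$ that is lisse at the zeros of $g$. Since $\rk\cM'=e_0-\delta$, we get
$\rk\cQ\ge\delta$. On $U$ it is a quotient of $\Psi/\cM'$, which is an extension of
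$\Phi$ by a constant sheaf. So \eqref{eq:gos} gives
\[
\sum_xa_x(\cQ)\le\sum_{x\in U}a_x(\Phi)\le\chi(U,\Phi)=\chi(U,\Psi)-\chi(U,\cM).
\]
Let $\cM_\epsilon=\rho_!(G\otimes\cL(\epsilon g))$ with $\epsilon$ generic. At the
zeros of $g$ it has the same stalks as $\cM$, and these lie in degree $-1$. Hence
$H^j_c(U,\cM_\epsilon)=H^j(\PP^1,\cM_\epsilon)=0$ for $j\ge1$. By
Lemma~\ref{lem:affine},
\[
\chi(U,\Psi)\le h^0_c(U,\Psi)\le h^0_c(U,\cM_\epsilon)=\chi(U,\cM_\epsilon).
\]
Finally, $\chi(U,\cM_\epsilon)-\chi(U,\cM)=\chi_1-\chi_0$.
\end{proof}

\begin{lemma}\label{lem:zero}
The canonical map $\omega\to\phi(\widehat\Omega)$ is surjective. For $1-d\le a<1$,
it identifies $\phi(\widehat\Omega)$ with the quotient $\omega_{0,a}$ at the place
$\xi=0$.
\end{lemma}

\begin{proof}
The kernel of the canonical map is the stalk of $\cH^{-1}\widehat\Omega$ at $0$.
For $a<1$, the special fibre of the model with coordinate $\xi^az$ maps to the
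point $\xi=t=0$, where $\widehat G$ vanishes. So that stalk maps to zero in
$\omega_{0,a}$. Since $\dim\phi(\widehat\Omega)=e_0$, it suffices to prove
$\dim\omega_{0,1-d}\ge e_0$.

Replace $G_!$ by the direct image of its restriction to $x\ne0$. As $0$ is general,
this changes $\cN$ by the perverse sheaf $G_!|_{x=0}[-1]$. That sheaf does not
depend on $\xi$, so its exponents at $\xi=0$ equal $1$, and $\omega_{0,1-d}$ is
unchanged. Now $\omega=H^0(\Gm\times\Af^1,G_!\otimes\cL(\xi x))$.

Consider the model $\Gm\times\Af^1$ with coordinates $x'=\xi x$ and
$t'=t/\xi^d=\xi^{1-d}z$. On it $s=\xi/x'$ and $\tau=t'x'^d$. The sheaf $G_!$ is ULA
over the $s$-line near $s=0$. So, in the coordinates $(x',\tau)$, the nearby cycles
are $\cL(x')\boxtimes G_!|_{s=0}$, whose $H^0$ has dimension $e_0$. By
Lemma~\ref{lem:affine}, $\omega$ surjects onto this group. Projection to the
$t'$-line shows that the surjection factors through $\omega_{0,1-d}$.
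\end{proof}

\begin{lemma}\label{lem:height}
Let $H$ be the sum, with multiplicities, of all positive exponents of $\cN$ at all
places of $k(\xi)$. Then $H\le\chi_1+e_0$.
\end{lemma}

\begin{proof}
All terms are determined by Euler characteristics, so we may take $\Lambda$ finite.

\emph{Step 1: test curves.}
Choose a finite separable cover $C$ of the projective $\xi$-line, of degree $b$,
with the following two properties. All exponents on $C$ are integers, and inertia
acts trivially on $\Psi_{v,a}\cN$ for each of the finitely many pairs $(v,a)$ with
$a>0$ and $m_{v,a}>0$. On $C$ the positive exponents add up to $bH$. Choose
$\theta\in k(C)$ with simple zeros and poles that vanishes at these places $v$, at
the ramification points, and at the zeros and poles of $\xi$.

Let $q$ be a large power of $p$. Below, $O(1)$ means bounded independently of $q$.
Let $\Gamma$ be the smooth projective curve with function field $k(C)^{1/q}$. The
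function $\vartheta=\theta^{1/q}$ has simple zeros and poles on $\Gamma$; let
$\Gamma^\circ$ be their complement. For a parameter $c$, put
\[
u=c\vartheta,\qquad t=\xi/u,\qquad\text{so that }z=1/u .
\]
The function $t$ has degree $qb+O(1)$. It is invertible on $\Gamma^\circ$, and its
order at every other point is prime to $p$.

Let $c$, $\lambda$ and the coefficients of $g=g'+\epsilon x^d$ be independent
transcendentals, where $g'$ has degree $d-1$. The pullback of $G$ to
$\Gamma^\circ\times\Af^1_x$ is perverse, since $c$ is generic. Put
\[
R(\lambda,g)=R\Gamma_c\bigl(\Gamma^\circ\times\Af^1_x,\
G\otimes\cL(tg(x)+\lambda\xi x)\bigr),
\]
and use the same notation for special values of $\lambda$ and $g$. By
\ref{sit:facts}(4), the complexes $R(\lambda,g)$ and $R(\lambda,g')$ lie in degree
$0$. We will prove
\begin{align}
qbH&\le\chi R(\lambda,g')+O(1),\label{eq:h1}\\
\chi R(\lambda,g')&\le\chi R(\lambda,g)-qb(e_1-e_0)+O(1),\label{eq:h2}\\
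\chi R(\lambda,g)&=qb(\chi_1+e_1)+O(1).\label{eq:h3}
\end{align}
The lemma follows on letting $q\to\infty$.

\emph{Step 2: proof of \eqref{eq:h1}.}
The map $(\xi,z)\colon\Gamma^\circ\times\Gm\to\Gm^2$, where the second factor has
coordinate $c$, is \'etale up to a universal homeomorphism. So for generic $c$ the
pullback of $\widehat G$ to $\Gamma^\circ$ is perverse. Its direct image under
$\vartheta$ is a perverse sheaf $\cN_\Gamma$ on $\Gm$ over $k(c)$, and
$R\Gamma_c(\Gm,\cN_\Gamma)=R(1,0)$.

Let $a\ge1$ be an integer and put $r=qa-1$, which is prime to $p$. We estimate the
multiplicity of the exponent $-1/r$ of $\cN_\Gamma$ at $c=0$. Write $c=c'^r$ and
$\vartheta=c'\zeta$. The nearby cycles on the torus with coordinate $\zeta$ are a
direct sum over the zeros $v$ of $\theta$. Near such a zero,
\[
(\vartheta,\ \theta^az)=(c'\zeta,\ \zeta^r).
\]
Thus our model is \'etale over the one defining $\Psi_{v,a}\cN|_{\Gm}$, up to a
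universal homeomorphism. By \eqref{eq:inv}, the inertia invariants of nearby cycles
do not depend on the equation of the special fibre. So if $m_{v,a}>0$, the summand
at $v$ contains the pullback of $\Psi_{v,a}\cN$ under $\zeta\mapsto\zeta^r$. The
multiplicity is therefore at least $r\sum_vm_{v,a}$. Lemma~\ref{lem:discs} and
semicontinuity give
\[
\sum_{v,\,a\ge1}(qa-1)m_{v,a}\le\chi R(1,0)\le h^0R(1,0)\le h^0R(\lambda,g').
\]

\emph{Step 3: proof of \eqref{eq:h2}.}
Let $E'\subset\Af^d$ be the closure of the image of $(t,tx,\dots,tx^{d-1})$. Its
locus $t=0$ is a line through the origin $o$, with coordinate $\tau'=tx^{d-1}$, and
the function $tx$ vanishes on this line. Let $\mathcal J$ be the extension by zero
of $G\otimes\cL(\epsilon tx^d)$ from $t\ne0$ to $E'\times\Af^1_\epsilon$. Its
vanishing cycles at $\epsilon=0$ form a perverse sheaf $\Phi$ on the line. We claim
that
\begin{equation}\label{eq:gain}
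\rk\Phi+\chi(\Phi_o)\ge e_1-e_0 .
\end{equation}
Let $\overline G$ be a perverse extension of $G$ to the affine cone $\overline E$.
The affine projection $\sigma\colon\overline E\to E'$ is an isomorphism over
$t\ne0$, and it sends the line $\overline E_\infty$ to $o$. So there is a triangle
\[
R\Gamma_c(\overline E_\infty,\overline G\otimes\cL(\epsilon\tau))_o[-1]
\to\mathcal J\to\sigma_!(\overline G\otimes\cL(\epsilon\tau)).
\]
The vanishing cycles of the first term form a skyscraper in degree $0$, of
dimension $e_1-e_0$. Those of the third term lie in $\pD^{\ge0}$, by Artin's
theorem. So the skyscraper injects into $\Phi$, which proves \eqref{eq:gain}.

Let $\Gamma'=\Gamma^\circ\cup\xi^{-1}(0)$, and let $Z=E'\times_{\Af^1_t}\Gamma'$.
This variety is affine, and $\xi x=u\cdot tx$ is a regular function on it. Its
locus $t=0$ consists of one line for each zero $\gamma$ of $\xi$. The vanishing
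cycles of the pullback of $\mathcal J$ are perverse sheaves $\Phi_\gamma$ on these
lines. Twist this pullback by the lisse sheaf $\cL(tg'+\lambda\xi x)$. By
Lemma~\ref{lem:affine} and \ref{sit:facts}(4),
\[
\chi R(\lambda,g)\ge\chi R(\lambda,g')
+\sum_\gamma\chi\bigl(\Af^1,\Phi_\gamma\otimes\cL(g_{d-1}\tau')\bigr),
\]
where $g_{d-1}$ is the generic leading coefficient of $g'$. By \eqref{eq:gos}, the
term indexed by $\gamma$ is at least $\rk\Phi_\gamma+\chi((\Phi_\gamma)_o)$. Near
$\gamma$, the map $t$ is a Kummer cover of degree $\operatorname{ord}_\gamma t$,
prime to $p$. By Theorem~\ref{thm:kato}, the last number equals
$\operatorname{ord}_\gamma t$ times the left side of \eqref{eq:gain}. Since
$\sum_\gamma\operatorname{ord}_\gamma t=qb+O(1)$, we obtain \eqref{eq:h2}.

\emph{Step 4: proof of \eqref{eq:h3}.}
Define $\widehat G_g$ like $\widehat G$, with $G\otimes\cL(g)$ in place of $G$. It
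does not depend on $q$. It is lisse at the generic point of $\xi=0$, because
$(tg,t)$ is then a generic point of $V'\times\Gm$.

On $\Gamma$ the function $\xi$ is a $p$th power, so $dt/t=-d\vartheta/\vartheta$.
Hence the branch values of $t\colon\Gamma^\circ\to\Gm$ are transcendental over
$k(g)$. They therefore avoid the singularities of $\widehat G_g$ on $\xi=0$. Since
$t$ is tame over $0$ and $\infty$, and $\chi(\Gamma^\circ)$ does not depend on $q$,
formula \eqref{eq:gos} gives
\[
\chi R(0,g)=\deg(t)\,\chi(E\setminus E_\infty,G\otimes\cL(g))+O(1)
=qb(\chi_1+e_1)+O(1).
\]
Pull $\widehat G_g$ back to $\Gamma^\circ\times\Af^1_\lambda$ by $(\lambda\xi,t)$,
and let $\cB$ be its extension by zero to $\Gamma\times\Af^1_\lambda$. Then
$\chi R(\lambda,g)-\chi R(0,g)$ is the sum of the Euler characteristics of the
vanishing cycles of $\cB$ at the points $(\gamma,0)$. There are three cases.

(a) \emph{The point $\gamma\in\Gamma^\circ$ is critical for $t$.} We have just seen
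that $\cB$ is lisse at $(\gamma,0)$.

(b) \emph{The point $\gamma$ is one of the $O(1)$ poles of $\vartheta$.} The map
$(\lambda\xi,t)$ is \'etale at $(\gamma,0)$. So we are taking vanishing cycles of
the fixed complex $\widehat G_g$ at the origin, for a smooth function with zero
locus $\xi=0$. By Deligne's formula \cite[5.1.1]{La81a}, their Euler characteristic
is, up to sign, the difference of the conductors on the nearby and special fibres.
The Swan conductors on a curve are bounded by a constant times its intersection
number with the discriminant of a fixed trivializing cover. The number of singular
points is bounded by its intersection number with the singular locus. These local
intersection numbers are the same for the nearby fibre as for $\xi=0$. So the
contribution is $O(1)$.

(c) \emph{All other points.} Here $u$ is regular at $\gamma$. Either
$\gamma\in\Gamma^\circ$ and $t$ is \'etale, or $t=\varpi^m$ for an \'etale local
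coordinate $\varpi$, with $p\nmid m$. Let $\overline T$ be the $\PP^1$-bundle
compactifying $T$. By Fourier inversion, $\cB$ is a shift of the direct image of
\[
\cK(x,y)\otimes\cL\bigl(t\,(g(x)-y+\lambda ux)\bigr),
\]
extended by zero from $\Gamma^\circ\times\Af^2\times\Af^1_\lambda$ to
$\Gamma\times\overline T\times\Af^1_\lambda$. We check that this complex is locally
acyclic over $\Af^1_\lambda$ at every point $(\gamma,P,0)$.

Suppose $P$ is not on the graph of $g$. Then $U=1+\lambda ux/(g-y)$ is a unit near
the point, also when $P$ is at infinity. The substitution $t\mapsto tU$, or
$\varpi\mapsto\varpi U^{1/m}$, is an \'etale change of coordinates over
$\overline T\times\Af^1_\lambda$. It makes the family constant.

Suppose $P$ is on the graph and $x(P)\ne\infty$. Put $y'=y-g-\lambda ux$. The map
$(\gamma,y',\lambda)$ is ULA for $\cK$, being a base change of the family of all
graphs near the generic point $g$ of $V'$. The other factor $\cL(-ty')$ is pulled
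back from a constant family, so \ref{sit:facts}(3) applies.

Suppose $P$ is the point of the graph over $\infty$. Then $\cK$ is lisse at $P$. In
the local coordinates $s$ and $y''=s^d(g-y+\lambda ux)$, the other factor is the
extension by zero of $\cL(ty''/s^d)$. This is a constant family.

So only case (b) contributes, and \eqref{eq:h3} follows.
\end{proof}

\begin{proof}[Proof of the Twisting Lemma~\ref{lem:twist}]
By \ref{sit:W}, the assertion is equivalent to
\begin{equation}\label{eq:goal}
\chi_1-\chi_0\ge(w+1)h^1(0)+(w-1)h^2(0).
\end{equation}
The left side is additive in $G$. The right side is subadditive, since $w\ge1$. For
$G=\Lambda_E[2]$ the left side is $d-2=2w$, and $h^1(0),h^2(0)\le1$, so
\eqref{eq:goal} holds.

If $\pH^1\rho_!G\ne0$, then $G$ surjects onto $\Lambda_E[2]$ \cite[4.2.6]{BBD}. The
kernel again satisfies the hypothesis, because constant perverse sheaves on $\PP^1$
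are stable under subquotients and extensions. By induction on length we may assume
that $\pH^1\rho_!G=0$. Then $\cM$ is perverse and $h^2(0)=0$. We must prove
$d\,h^1(0)\le2(\chi_1-\chi_0)$.

Take $\cQ$ from Lemma~\ref{lem:quot}, and put $r=\rk\cQ$ and
$\nu=\sum_xa_x(\cQ)$. The dual of the generic stalk of $\widehat\cQ$ is a
Galois-stable subspace $W\subset\omega^\vee$. By \eqref{eq:ft} it has dimension
$\nu$. By Lemma~\ref{lem:zero}, $W\cap\omega_{0,1-d}^\vee$ contains
$\phi(\widehat\cQ)^\vee$, which has dimension $r$. So $r$ of the exponents of $W$
at $\xi=0$ are at most $1-d$. We bound each of its other $\nu-r$ exponents $a$ at
$\xi=0$ by $1+(a-1)^+$, and each exponent at another place by $a^+$.

Lemma~\ref{lem:zero} also shows that $\cN$ has exactly
$\dim\omega-e_0=\chi_0+e_0$ positive exponents at $\xi=0$, all at least $1$. So the
terms $(a-1)^+$ and $a^+$ above add up to at most $H-\chi_0-e_0$. By
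Lemma~\ref{lem:height}, this is at most $\chi_1-\chi_0$.
Proposition~\ref{prop:product} now gives
\[
0\le(1-d)r+(\nu-r)+(\chi_1-\chi_0).
\]
Hence $d\,h^1(0)\le dr\le\nu+\chi_1-\chi_0\le2(\chi_1-\chi_0)$.
\end{proof}

\section{Perverse sheaves on hypersurfaces}\label{sec:perv}

\begin{situation}[Setup]
The characteristic of $k$ is again arbitrary. Let $V$ be the space of forms of
degree $d$ on $\PP=\PP^N$, and let $Y_f$ be the zero locus of $f\in V$. On $V$ and
its affine subspaces we shift the perverse t-structure so that lisse sheaves in
degree $0$ are perverse. Constant sheaves form a Serre subcategory, and we write
$\sim$ for isomorphism in the quotient category.

For a complex $\cF$ on $\PP$, let $\cR(\cF)$ be the complex on $V$ with stalks
$R\Gamma(Y_f,\cF)[-1]$. Let $\pi\colon\mathcal U\to V$ be the complement of the
universal hypersurface in $\PP\times V$, and put
$\cV(\cF)=\pi_*(\cF|_{\mathcal U})$. The universal hypersurface is smooth over
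$\PP$, so purity gives a triangle
\begin{equation}\label{eq:gysin}
R\Gamma(\PP,\cF)\to\cV(\cF)\to\cR(\cF).
\end{equation}
Its boundary maps are Gysin maps $H^i(Y_f,\cF)\to H^{i+2}(\PP,\cF)$. Restriction
followed by the Gysin map is multiplication by $d\,c_1(\mathcal O(1))$.

For $\cP$ perverse, put $v^i(f,\cP)=\dim H^i(\cV(\cP)_f)$. Call $f$
\emph{admissible} if $\cP|_{Y_f}[-1]$ is perverse, that is, if $\cP$ has no nonzero
quotient supported in $Y_f$. This is an open condition, since $\cP$ has finitely
many simple constituents.
\end{situation}

\begin{theorem}\label{thm:perv}
Let $\cP$ be a perverse sheaf on $\PP$, and let $f$ be an admissible form of degree
$d\ge4$. Then
\begin{enumerate}
\item $\displaystyle v^0(f,\cP)+\frac{d-2}2\sum_{i\ge1}v^i(f,\cP)
\le v^0(f_\gen,\cP)$;
\item $B(Y_f,\cP)\le B(Y_\gen,\cP)$.
\end{enumerate}
\end{theorem}

Equality holds in (1) for $\cP=\mathbf Q_\ell[2]$ on $\PP^2$ and $d$ general lines.
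We prepare the proof with three lemmas.

\begin{lemma}\label{lem:radon}
Let $d\ge1$ and let $\cP$ be perverse. Then $\pH^j\cV(\cP)$ is zero for $j>0$ and
constant for $j<0$, and $\cV^0(\cP):=\pH^0\cV(\cP)$ has no nonzero constant
quotient. Consequently $\cV^0$ is exact modulo constants,
$\pH^j\cR(\cF)\sim\cV^0(\pH^j\cF)$, and $v^i(f,\cP)=h^i(\cV^0(\cP)_f)$ for $i\ge0$.
\end{lemma}

\begin{proof}
Since $\pi$ is affine, $\pi_*\cP\in\pD^{\le0}$ and $\pi_!\cP\in\pD^{\ge0}$. Both
differ from $\cR(\cP)$ by constant complexes, which gives the first two claims. If
$j$ is the inclusion of the complement of a hyperplane in $V$, then
$R\Gamma_c(V,j_*\Lambda)=0$. Computing along the fibres of $\PP\times V\to\PP$, we
get $R\Gamma_c(V,\cV(\cP))=0$. By duality
$\operatorname{Hom}(\cV(\cP),\Lambda)=0$.
\end{proof}

For a perverse sheaf $\cA$ on an affine space, a point $f$, and $w\ge1$, put
\[
\Delta^w_f(\cA)=\rk\cA-h^0(\cA_f)-w\sum_{i\ge1}h^i(\cA_f).
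\]

\begin{lemma}\label{lem:Delta}
The function $\Delta^w_f$ is superadditive in short exact sequences. If $\cA$ has
no nonzero constant quotient and $\cB\sim\cA$, then
$\Delta^w_f(\cB)\ge\Delta^w_f(\cA)$.
\end{lemma}

\begin{proof}
The first claim follows from the long exact sequence. Let $\overline\cA$ be the
quotient of $\cA$ by its largest constant subobject. It has the same stalk
cohomology as $\cA$ in positive degrees, and the same value of $\Delta_f^w$. It has
no nonzero constant subobject or quotient. So $\cB$ has a filtration whose graded
pieces are $\overline\cA$ and two constant sheaves.
\end{proof}

From now on $w=(d-2)/2$. Let $\beta(f)$ be the left side of
Theorem~\ref{thm:perv}(1).

\begin{lemma}\label{lem:step}
Let $k$ have positive characteristic, let $d\ge4$, and let $f$ be admissible. For
general linear forms $x_0,x_1$ and a general binary form $g$, we have
$\beta(f)\le\beta(f+g(x_0,x_1))$.
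\end{lemma}

\begin{proof}
Let $L_\PP$ be the total space of $\mathcal O_\PP(-d)$, and let $E_\PP$ be the
complement of its zero section. Put $\widetilde\cP=\cP[1]\otimes\cL(f)$ on $L_\PP$.
Its direct image with compact supports on $\PP$ is $\cP|_{Y_f}[-1]$. So the direct
image with compact supports $\mathcal E$ of $\widetilde\cP|_{E_\PP}$ is an
extension of $\cP|_{Y_f}[-1]$ by $\cP$. In particular $\mathcal E$ is perverse.

Let $A=\{x_0=x_1=0\}$. The pencil $\PP\setminus A\to\PP^1$ lifts to an affine map
$E_\PP|_{\PP\setminus A}\to E$. Let $\mathbf G\in\pD^{\ge0}(E)$ be the direct image
with compact supports of $\widetilde\cP$, and put $G^j=\pH^j\mathbf G$.

Up to a constant complex, $\rho_!\mathbf G$ is the family of cohomologies of
$\mathcal E$ on the hyperplanes of the pencil. Restriction to a general line is
t-exact up to shift \cite[Lemma~3.2.6]{PZZ}. So Lemma~\ref{lem:radon}, in degree
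one, shows that $\pH^j\rho_!\mathbf G$ is constant for $j\ne0$. Since $\rho_!$ has
perverse amplitude $[0,1]$, the sheaf $\pH^1\rho_!G^j$ is a subobject of
$\pH^{j+1}\rho_!\mathbf G$. Thus the Twisting Lemma applies to every $G^j$, and it
says that $\Delta_0^w(\pH^0\cW(G^j))\ge0$. By \ref{sit:W}, the sheaf
$\pH^0\cW(G^j)$ has no nonzero constant quotient.

Let $\cA\in\pD^{\ge0}$ be the restriction of $\cV^0(\cP)$ to $f+V'\cong V'$. The
restriction of $\cR(\cP)$ is the family
$R\Gamma_c(L_\PP,\widetilde\cP\otimes\cL(g))$. The function $g$ vanishes on the
zero section and over $A$, so this family differs from $\cW(\mathbf G)$ by a
constant complex. Therefore $\pH^j\cA\sim\pH^0\cW(G^j)$, and
Lemma~\ref{lem:Delta} gives $\Delta_0^w(\pH^j\cA)\ge0$. Put $w_0=1$ and $w_i=w$ for
$i\ge1$, so that $w_{i+j}\le w_iw_j$. Then
\[
\beta(f)\le\sum_{i,j\ge0}w_iw_j\,h^i\bigl((\pH^j\cA)_0\bigr)
\le\sum_{j\ge0}w_j\rk\pH^j\cA=\beta(f+g).\qedhere
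\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perv}(1)]
First let $k$ have positive characteristic. The admissible forms that maximize
$\beta$ form a constructible set. Let $Z$ be an irreducible locally closed subset
of it, of maximal dimension. The closure of the set of sums $f+g(x_0,x_1)$, with
$f\in Z$ and with $x_0,x_1,g$ arbitrary, is irreducible and contains $Z$. By
Lemma~\ref{lem:step} its general point is a maximizer, so it equals $\overline Z$.
In particular $\overline Z$ is stable under translation by the span $V''$ of the
$d$th powers of the coordinates.

Take $f\in Z$. The system $V''$ has no base points, so the universal hypersurface
over $f+V''$ is still smooth over $\PP$. By \eqref{eq:gysin}, the formation of
$\cV(\cP)$ then commutes with restriction to $f+V''$. This restriction lies in
$\pD^{\le0}$, by Artin's theorem. So a general $f'\in f+V''$ lies in $Z$ and has
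$v^i(f',\cP)=0$ for $i\ge1$. By semicontinuity,
\[
\max\beta=v^0(f',\cP)\le v^0(f_\gen,\cP).
\]

In characteristic zero, specialize $(\cP,f)$ to positive characteristic by
\cite[\S6.1]{BBD}. The specialization can be chosen compatibly with the finitely
many complexes and operations involved. It then preserves perversity,
admissibility, and both sides of the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perv}(2)]
We record a more general estimate for later use. Put
$D_f(\cP)=\Delta^1_f(\cV^0(\cP))$. Let $\cF$ be any complex, and filter the sheaves
$\pH^j\cF$, with graded pieces $\cP_\alpha$. For any $f$, the perverse spectral
sequence of $\cR(\cF)_f$ and Lemmas~\ref{lem:radon} and~\ref{lem:Delta} give
\begin{equation}\label{eq:loss}
B(Y_\gen,\cF)-B(Y_f,\cF)\ge\sum_j\Delta^1_f(\pH^j\cR(\cF))
\ge\sum_\alpha D_f(\cP_\alpha).
\end{equation}
If $f$ is admissible for $\cP$, then part (1) says that
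\begin{equation}\label{eq:D}
D_f(\cP)\ge(w-1)\sum_{i\ge1}v^i(f,\cP)\ge0 .
\end{equation}
Now take $\cF=\cP$.
\end{proof}

\begin{corollary}\label{cor:lci}
Let $X\subset\PP$ be a set-theoretic local complete intersection of pure dimension
$n$. Let $Z\subset X$ have dimension $n-r\ge0$ and be cut out by $r$ forms of
degrees at least $4$. Then $B(Z,\Lambda)$ is at most its value for general forms of
the same degrees.
\end{corollary}

\begin{proof}
Any subset of the equations cuts out a set-theoretic local complete intersection of
the expected dimension. On it the shifted constant sheaf is perverse
\cite[Lemma~6.4]{PZZ}. Use Theorem~\ref{thm:perv}(2) to replace the equations by
generic ones, one at a time.
\end{proof}

\section{The maximal total Betti number}\label{sec:max}

Let $\cF\in D^b_c(\PP,\Lambda)$ and put $\cP^j=\pH^j\cF$. Let $S$ be the finite set
of points that support a nonzero quotient of some $\cP^j$. For $\Sigma\subset S$,
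let $V_\Sigma\subset V$ be the space of forms vanishing on $\Sigma$. Let $f_\Sigma$
be a general element of $V_\Sigma$, with zero locus $Y_\Sigma$.

\begin{theorem}\label{thm:max}
For all sufficiently large $d$,
\[
\max_{f\in V}B(Y_f,\cF)=\max_{\Sigma\subset S}B(Y_\Sigma,\cF)
=\sum_j\Pi_{\cP^j}(d)+\kappa ,
\]
where $\kappa$ depends on $d$ only through whether $d=0$ in $\Lambda$.
\end{theorem}

For $\cF=\Lambda_X$ the leading term is $\deg(X)d^n$, by \ref{sit:cc}. This gives
Theorem~\ref{A}. We first study the hypersurfaces $Y_\Sigma$.

\begin{lemma}\label{lem:through}
Fix a perverse sheaf $\cP$ and a set $\Sigma$. For all large $d$:
\begin{enumerate}
\item the difference $\Pi_\cP(d)-\chi(Y_\Sigma,\cP[-1])$ does not depend on $d$;
\item if $\cP$ has no nonzero quotient supported on $\Sigma$, then
$v^i(f_\Sigma,\cP)=0$ for $i\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Blow up $\Sigma$. Let $F$ be the exceptional divisor, $h$ the hyperplane class, and
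$\cP'$ the extension by zero of $\cP|_{\PP\setminus\Sigma}$. For large $d$, the
divisor $D=dh-F$ is very ample, and its general member is the strict transform of
$Y_\Sigma$. By \eqref{eq:index}, the number $\chi(Y_\Sigma,\cP[-1])$ differs by a
constant from $\sum_{i\ge1}D^i\cdot\cc_i(\cP')$. Here $D^i=d^ih^i+(-F)^i$. For
$i\ge1$ the class $\cc_i(\cP')$ pushes forward to $\cc_i(\cP)$, since the two agree
off a finite set. This proves (1).

In (2), the form $f_\Sigma$ is admissible for large $d$. By \eqref{eq:gysin} and
Lemma~\ref{lem:radon}, the constant in (1) equals
$v^0(f_\gen,\cP)-\sum_{i\ge0}(-1)^iv^i(f_\Sigma,\cP)$. By \eqref{eq:D}, this is at
least $(w-1)\sum_{i\ge1}v^i(f_\Sigma,\cP)$. Since $w\to\infty$, the last sum
vanishes for large $d$.
\end{proof}

Let $\cP^j_\Sigma$ be the smallest subobject of $\cP^j$ whose quotient is supported
on $\Sigma$. It has no nonzero quotient supported on $\Sigma$.

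\begin{lemma}\label{lem:poly}
For large $d$, the number $B(Y_\Sigma,\cF)-\sum_j\Pi_{\cP^j}(d)$ depends on $d$
only through whether $d=0$ in $\Lambda$.
\end{lemma}

\begin{proof}
Write $Y=Y_\Sigma$. Let $\cF_{\le j}$ be the fibre of
${}^{\mathrm p}\tau_{\le j}\cF\to(\cP^j/\cP^j_\Sigma)[-j]$, and let $\cF_{>j}$ be
the cone of $\cF_{\le j}\to\cF$. This filters $\cF$, with graded pieces
$\cG^j[-j]$. The complex $\cG^j$ is an extension of $\cP^j_\Sigma$ by
$(\cP^{j-1}/\cP^{j-1}_\Sigma)[1]$. It has two Lefschetz properties.
\begin{itemize}
\item Restriction $H^i(\PP,\cG^j)\to H^i(Y,\cG^j)$ is bijective for $i\le-2$ and
injective for $i=-1$. Indeed, $\cG^j$ is perverse on the affine variety
$\PP\setminus Y$.
\item The Gysin map $H^i(Y,\cG^j)\to H^{i+2}(\PP,\cG^j)$ is bijective for $i\ge0$
and surjective for $i=-1$. Indeed, $\cV(\cG^j)_{f_\Sigma}$ lies in degrees $\le0$,
by Lemma~\ref{lem:through}(2) for $\cP^j_\Sigma$ and directly for the shifted
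skyscraper.
\end{itemize}
Together with Lemma~\ref{lem:through}(1), they show that
$h^{-1}(Y,\cG^j)-\Pi_{\cP^j}(d)$ does not depend on $d$.

Fix $j$ and put $\cG=\cG^{j+1}[-j-1]$. Consider the three-step filtration of $\cF$
with pieces $\cF_{\le j}$, $\cG$ and $\cF_{>j+1}$. It shows that $h^j(Y,\cF)$ equals
\[
h^j(Y,\cF_{\le j})+h^{-1}(Y,\cG^{j+1})+h^j(Y,\cF_{>j+1})
\]
minus the ranks of four boundary maps on $Y$:
\begin{align*}
H^{j-1}(\cF_{>j+1})&\to H^j(\cG),&H^j(\cG)&\to H^{j+1}(\cF_{\le j}),\\
H^{j-1}(\cF_{>j})&\to H^j(\cF_{\le j}),&
H^j(\cF_{>j+1})&\to H^{j+1}(\cF_{\le j+1}).
\end{align*}
By the Lefschetz properties, $h^j(Y,\cF_{\le j})$ and $h^j(Y,\cF_{>j+1})$ are Betti
numbers on $\PP$. The two maps in the first row have the same ranks as boundary
maps on $\PP$, by restriction and by the Gysin map respectively. In the second row,
restriction identifies each source, and the Gysin map each target, with a group on
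$\PP$. Each map becomes a boundary map on $\PP$ followed by
$d\,c_1(\mathcal O(1))$. Its rank depends only on whether $d=0$ in $\Lambda$.
Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
By Lemma~\ref{lem:poly}, only the first equality remains. Let $f$ maximize
$B(Y_f,\cF)$, so that the left side of \eqref{eq:loss} is at most $0$. Let $m$ be
the number of skyscrapers among the simple constituents of all the $\cP^j$. Each of
them has $D_f\ge-1$.

Let $\cP$ be any other simple constituent. If its support is not in $Y_f$, then
$D_f(\cP)\ge0$ by \eqref{eq:D}. If its support is in $Y_f$, then \eqref{eq:gysin}
gives $\sum_iv^i(f,\cP)\le2B(\PP,\cP)$. Meanwhile
$v^0(f_\gen,\cP)=\Pi_\cP(d)+O(1)$ tends to infinity. So $D_f(\cP)>m$ for large $d$,
contradicting \eqref{eq:loss}. Hence $Y_f$ contains no such support.

Put $\Sigma=S\cap Y_f$. Then $f$ is admissible for every $\cP^j_\Sigma$. By
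\eqref{eq:loss} and \eqref{eq:D},
\[
(w-1)\sum_j\sum_{i\ge1}v^i(f,\cP^j_\Sigma)\le m .
\]
So for large $d$ we have $v^i(f,\cP^j_\Sigma)=0$ for all $i\ge1$. By
Lemma~\ref{lem:through}, the same holds at $f_\Sigma$.

Let $\cA^j=\pH^j\cR(\cF)$. By Lemma~\ref{lem:radon}, it has a subobject
$\cB^j\sim\cV^0(\cP^j_\Sigma)$ such that
$\mathcal C^j:=\cA^j/\cB^j\sim\cV^0(\cP^j/\cP^j_\Sigma)$. Choose $\cB^j$ without
nonzero constant quotients. Then $\cB^j$ and $\cV^0(\cP^j_\Sigma)$ become
isomorphic after dividing by their largest constant subobjects. So the stalks of
$\cB^j$ at $f$ and at $f_\Sigma$ lie in degree $0$. At both points, therefore,
\[
\sum_ih^i(\cA^j)=h^0(\cB^j)+\sum_ih^i(\mathcal C^j).
\]
By semicontinuity, $h^0(\cB^j)$ is at least as large at $f_\Sigma$ as at $f$. Each
constituent of $\mathcal C^j$ is either constant or the constant sheaf, in degree
$1$, on a hyperplane $V_{\{x\}}$ with $x\in\Sigma$. So $\mathcal C^j$ is lisse along
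$V_\Sigma$, with stalks in degrees $0$ and $1$.

The perverse spectral sequence of $\cR(\cF)_{f_\Sigma}$ thus has only two adjacent
columns, and it degenerates. We conclude that
\[
B(Y_f,\cF)\le\sum_{i,j}h^i(\cA^j_f)\le\sum_{i,j}h^i(\cA^j_{f_\Sigma})
=B(Y_\Sigma,\cF).\qedhere
\]
\end{proof}

\section{Dependence on \texorpdfstring{$\ell$}{l}}\label{sec:ell}

\begin{proof}[Proof of Theorem~\ref{D}]
If $d\le3$, replace the equation by its fourth power. So assume $d\ge4$. Partition
$X_{\mathrm{red}}$ into smooth connected affine strata $U$. Write $B_c$ for the
total Betti number with compact supports. If $U\subset Y$, the stratum contributes
$B_c(U)$. Otherwise the equation of $Y$ is admissible for the extension by zero of
$\Lambda_U[\dim U]$. Theorem~\ref{thm:perv}(2) and the weak Lefschetz theorems
\cite[Lemmas~3.2.7 and~3.2.8]{PZZ} then give
\[
B_c(U\cap Y)\le B_c(U\cap Y_\gen)\le|\chi(U\cap Y_\gen)|+2B_c(U).
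\]
The Euler characteristic does not depend on $\Lambda$. For $\dim U\ge1$ it is a
polynomial in $d$ with leading term $\pm\deg(\overline U)\,d^{\dim U}$. As in
\cite{Ka01}, weak Lefschetz also gives $B_c(U)\le|\chi(U)|+2B_c(U')$ for a general
hyperplane section $U'$. By induction, $B_c(U)$ is bounded independently of
$\Lambda$. Summing over the strata proves the theorem.
\end{proof}

\begin{situation}[Problem]
\emph{Let $k$ have positive characteristic and let $\Lambda=\mathbf Q_\ell$. Is the
polynomial of Theorem~\ref{A} independent of $\ell$, and can $d_0$ be chosen
independently of $\ell$?}

Our formula for the constant term involves individual Betti numbers of singular
varieties, so the method of this paper does not decide this.
\end{situation}

\end{document}
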